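\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\HH{{\mathfrak H}}
\def\N{{\mathcal N}}
\def\Oc{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\ST{{\mathbf S}}
\def\A{{\mathbf A}}
\def\Perm{\mathrm{Perm}}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\AGL{\mathrm{AGL}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title[Primitive groups and jacobians]
{Del Pezzo surfaces of degree $1$, primitive groups and jacobians}
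\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic zero, with algebraic closure $\bar K$ and absolute Galois group $\Gal(K)$. By an {\sl octet} over $K$ we mean a Galois-stable set $B\subset\P^2(\bar K)$ of eight points in general position. The blow-up $S_B$ of $B$ is a Del Pezzo surface of degree $1$, and the branch curve $C_B$ of its bi-anticanonical map has genus $4$. We write $G_B\subset\Perm(B)\cong\ST_8$ for the image of $\Gal(K)$, $\End(J(C_B))$ for the ring of $\bar K$-endomorphisms of the jacobian of $C_B$, and $\End^0=\End\otimes\Q$.

Zarhin \cite[Th. 1.1 and 4.7]{Z} proved that if $G_B$ is $\ST_8$ or $\A_8$ then $\End^0(J(C_B))$ is $\Q$ or a quadratic field. He obtained the endomorphism ring $\Z$ for Del Pezzo surfaces whose Galois image is $W(E_8)$ or its subgroup of index $2$ \cite[Th. 4.3]{Z}. V\'arilly-Alvarado and Zywina \cite{VZ} wrote down such surfaces over $\Q$. They do not come from octets.

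In this paper we exclude the quadratic field from Zarhin's theorem. We then find {\sl all} subgroups of $\ST_8$ that force the endomorphism ring to be $\Z$, and all that force the jacobian to be absolutely simple. Up to conjugacy, the primitive subgroups of $\ST_8$ are
$$\AGL_1(8)\subset \mathrm{A\Gamma L}_1(8)\subset\AGL_3(2)\subset\A_8\subset\ST_8
\quad\text{and}\quad \PSL_2(7)\subset\PGL_2(7),$$
and all are doubly transitive \cite[App. B]{DM}. The first has order $56$. The last two act on $\P^1(\F_7)$.

\begin{thm}
\label{main}
Let $B$ be an octet over $K$ such that $G_B$ is primitive. Then:
\begin{itemize}
\item[(i)] If $G_B$ is not $\PSL_2(7)$ or $\PGL_2(7)$ then $\End(J(C_B))=\Z$.
\item[(ii)] If $G_B$ is $\PSL_2(7)$ or $\PGL_2(7)$ then $\End^0(J(C_B))$ is $\Q$ or an imaginary quadratic field in which $2$ splits.
\item[(iii)] If $G_B$ is $\ST_8$ or $\A_8$, and $B'$ is any octet over $K$ such that $J(C_{B'})$ is isogenous to $J(C_B)$ over $\bar K$, then the Galois sets $B$ and $B'$ are isomorphic.
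\end{itemize}
\end{thm}

Our second theorem shows that (i) and (ii) are best possible.

\begin{thm}
\label{sharp}
Let $G$ be a subgroup of $\ST_8$.
\begin{itemize}
\item[(i)] If $G$ is intransitive or imprimitive then there is an octet $B$ over a number field such that $G_B=G$ and $J(C_B)$ is not absolutely simple.
\item[(ii)] If $G$ is $\PSL_2(7)$ or $\PGL_2(7)$, and $k$ is any imaginary quadratic field in which $2$ splits, then there is an octet $B$ over a number field such that $G_B=G$ and $\End^0(J(C_B))\cong k$.
\end{itemize}
\end{thm}

\begin{cor}
Let $G\subset\ST_8$, and consider all octets $B$ with $G_B=G$ over all fields of characteristic zero. The jacobians $J(C_B)$ are all absolutely simple if and only if $G$ is primitive. They all have endomorphism ring $\Z$ if and only if $G$ contains a conjugate of $\AGL_1(8)$.
\end{cor}

\begin{ex}
Let $f\in K[t]$ be irreducible of degree $8$ with primitive Galois group. Then
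$$B(f)=\{(\alpha^3:\alpha:1)\mid f(\alpha)=0\}$$
is an octet with the same group (Proposition \ref{position}), so Theorem \ref{main} applies to it. For instance, $f=t^8-t-1$ has group $\ST_8$ over $\Q$ \cite[Ex. 1.2]{Z}, and hence $\End(J(C_{B(f)}))=\Z$. The pairwise non-isomorphic jacobians of \cite[Ex. 1.3]{Z} are pairwise non-isogenous.
\end{ex}

We prove Theorem \ref{main} by studying elements of order $7$ acting on the $2$-adic Tate module. Goodman \cite{Goodman} used elements of prime order $2g+1$ in a similar way for abelian varieties of dimension $g$, and we borrow a reduced norm argument from him.

Theorem \ref{sharp} takes most of the work. To get a jacobian with extra endomorphisms one approximates a real endomorphism by a rational one and uses transversality. This method is due to Colombo and Pirola \cite{CP}; see also \cite{Izadi,KU}. By itself it says nothing about the Galois action on points of order $2$. We arrange that a single component of the locus with extra endomorphisms contains, in its boundary, double covers of several Shimura varieties in prescribed $2$-adic positions. Their monodromy groups, together with complex conjugation in case (ii), generate the required group. The resulting octets are not explicit, and we do not claim that they have the form $B(f)$.

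Section \ref{DP} collects the facts on Del Pezzo surfaces that we use. Section \ref{AV} treats abelian fourfolds, and Theorem \ref{main} is deduced in Section \ref{jacob}. Sections \ref{degen} and \ref{monod} reduce Theorem \ref{sharp} to the construction of certain $2$-adic lattices, which is carried out in Section \ref{explicit}.

\section{Del Pezzo surfaces of degree $1$}
\label{DP}

\begin{sect}
\label{form}
Let $\delta_1,\dots,\delta_8$ be the standard basis of $\F_2^8$. Define an alternating form and a quadratic form $q$ refining it by
$$\langle\delta_i,\delta_j\rangle=1\ \ (i\ne j),\qquad q(\delta_i)=1 .$$
They are nondegenerate and $\ST_8$-invariant, and $q$ has Arf invariant $0$. The transposition $(ij)$ acts as the transvection in $\delta_i+\delta_j$.

Let $S$ be the blow-up of eight ordered points in general position, $E_1,\dots,E_8$ the exceptional curves and $C$ the branch curve, viewed as a curve on $S$. The following is proved in \cite[Lemmas 2.4, 2.7 and Th. 2.10]{Z}. The class $\eta_0=-K_S|_C$ is a theta characteristic with $h^0(\eta_0)=2$. Restriction to $C$ identifies $K_S^\perp/2K_S^\perp$ with $J(C)_2$. The map
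$$\F_2^8\to J(C)_2,\qquad \delta_i\mapsto (E_i+K_S)|_C \eqno(1)$$
is an isomorphism that carries $\langle\,,\rangle$ to the Weil pairing and $q$ to $x\mapsto h^0(\eta_0+x)\bmod 2$. In particular, for an octet $B$ there is an isomorphism of Galois modules
$$J(C_B)_2\cong\F_2^B. \eqno(2)$$
\end{sect}

\begin{sect}
\label{inverse}
This construction can be reversed \cite[Ch. VII]{DO}. Let $C$ be a non-hyperelliptic complex curve of genus $4$ with a theta characteristic $\eta_0$ such that $h^0(\eta_0)=2$. Its canonical model lies on a quadric cone. The double cover $S$ of the cone branched along $C$ and the vertex is a Del Pezzo surface of degree $1$.

The group $W(E_8)$ acts simply transitively on ordered $8$-tuples of disjoint exceptional curves of $S$. It maps onto the orthogonal group of $K_S^\perp/2K_S^\perp$ with kernel $\pm1$ \cite[Ch. VI, \S4, Ex. 1]{Bourbaki}, and $-1$ is induced by the Bertini involution. So every isomorphism of quadratic spaces $\F_2^8\to J(C)_2$ has the form (1) for an ordered $8$-tuple of points of $\P^2$, which is unique up to $\PGL_3$. This correspondence is holomorphic in families and commutes with $\ST_8$ and with complex conjugation.
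\end{sect}

\section{Abelian varieties}
\label{AV}

In this section $F$ is a field of characteristic different from $2$. Standard facts on endomorphisms and Tate modules may be found in \cite[\S\S19--21]{Mumford}.

The {\sl heart} of $\F_2^B$, for an $8$-element set $B$, is the space of functions with sum zero modulo the constants. It is a faithful $6$-dimensional $\Perm(B)$-module with an invariant nondegenerate bilinear form.

\begin{thm}
\label{mainAV}
Let $X$ be an abelian fourfold over $F$. Suppose that $X_2\cong\F_2^B$ for an $8$-element Galois set $B$, and let $G$ be the image of $\Gal(F)$ in $\Perm(B)$.
\begin{itemize}
\item[(i)] If $G\supset\AGL_1(8)$ then $\End(X)=\Z$.
\item[(ii)] If $G\supset\PSL_2(7)$, $\mathrm{char}(F)=0$ and $X$ is the jacobian of a smooth curve over $F$, then $\End^0(X)$ is $\Q$ or an imaginary quadratic field in which $2$ splits.
\end{itemize}
\end{thm}

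\begin{sect}
After a finite extension of $F$ we may assume that $G=\AGL_1(8)$ in case (i) and $G=\PSL_2(7)$ in case (ii). Both groups are doubly transitive and generated by elements of order $7$.

Put $D=\End^0(X)$ and let $Z$ be its center. Let $T$ be the $2$-adic Tate module and $V=T\otimes\Q$. A polarization over $F$ gives a symplectic form on $V$ and a Rosati involution on $D$ that commutes with $\Gal(F)$.

Let $\Pi$ be the group generated by all elements of order $7$ in the image of $\Gal(F)$ in $\Aut(T)$. The kernel of reduction modulo $2$ is a pro-$2$ group, so $\Pi$ maps onto $G$. Since $\Z_2^*$ has no element of order $7$, we have $\Pi\subset\Sp(V)$.

An element $\sigma\in\Pi$ of order $7$ reduces to a $7$-cycle. So it has eigenvalue $1$ twice and each primitive seventh root of unity once. Over $\Q_2$ the seventh cyclotomic polynomial is a product of two irreducible cubics, reciprocal to each other. Hence
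$$V=V^\sigma\oplus W_\sigma\oplus W_\sigma^*,$$
where $\dim V^\sigma=2$ and $W_\sigma,W_\sigma^*$ are non-isomorphic, mutually dual, simple $\langle\sigma\rangle$-modules of dimension $3$.
\end{sect}

\begin{lem}
\label{inv}
The algebra $\EE=D^\Pi$ contains $Z$. Either $\EE=\Q$, or $G=\PSL_2(7)$ and $\EE$ is an imaginary quadratic field in which $2$ splits.
\end{lem}

\begin{proof}
The algebra $Z$ is a product of totally real fields and CM fields. The homomorphisms $Z\to\C$ fall into at most four classes under complex conjugation, and $\Aut(Z)$ permutes these classes. So $\Aut(Z)$ has no element of order $7$, and $Z\subset\EE$.

The ring $\End(X)^\Pi$ is saturated in $\End(X)$, so its reduction modulo $2$ embeds in $\End_G(\F_2^B)$. The latter has dimension $2$ by double transitivity. Thus $\dim\EE\le2$.

Suppose that $\dim\EE=2$. Being stable under the Rosati involution, $\EE$ is semisimple. It preserves the $3$-dimensional space $W_\sigma$, so $\EE\otimes\Q_2$ is not a field. Hence $\EE\otimes\Q_2=\Q_2\times\Q_2$. This gives a decomposition $V=V_1\oplus V_2$ into nonzero $\Pi$-modules.

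Assume that the Rosati involution is trivial on $\EE$. Then $V_1$ and $V_2$ are orthogonal. So $W_\sigma$ and $W_\sigma^*$ lie in the same summand, and the other summand is $V^\sigma$. As the summands have different dimensions, $V^\sigma$ does not depend on $\sigma$. Therefore $G$ fixes a plane in $X_2$ pointwise. This is impossible, since $G$ is transitive.

So $\EE$ is an imaginary quadratic field in which $2$ splits, and $V_1,V_2$ are dual to each other. One of them contains $W_\sigma$ and the other contains $W_\sigma^*$. Reduce $T\cap V_i$ modulo $2$, intersect with the functions of sum zero, and let $N_i$ be the image in the heart. This process discards only trivial composition factors. Comparing eigenvalues of $\sigma$, we see that the heart is $N_1\oplus N_2$ and that both $N_i$ are isotropic $G$-submodules of dimension $3$. They are therefore dual, and $G$ embeds in $\GL(N_1)=\GL_3(\F_2)$. This simple group of order $168$ has no subgroup of index $3$, so $G\ne\AGL_1(8)$.
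\end{proof}

In particular $Z$ is a field. Write $\dim_ZD=n^2$. Then $n[Z:\Q]$ divides $8$.

\begin{lem}
\label{big}
If $D\ne\EE$ then $n[Z:\Q]=8$.
\end{lem}

\begin{proof}
Some $\sigma\in\Pi$ of order $7$ acts nontrivially on $D$. By the Skolem--Noether theorem it acts as conjugation by some $u\in D^*\setminus Z$ with $u^7=z\in Z$. As in \cite[Sect. 2]{Goodman}, take reduced norms. We find that $z^n$ is a seventh power in $Z$, and hence so is $z$. After rescaling, $u$ has order $7$. Its minimal polynomial over $Z$ has degree at most $n$, so $n\ge[Z(\zeta_7):Z]$ and $n[Z:\Q]\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainAV}]
By Lemmas \ref{inv} and \ref{big} it suffices to exclude the case $n[Z:\Q]=8$. In that case $D\otimes\Q_\ell$ is the full algebra of $Z\otimes\Q_\ell$-linear endomorphisms of $V_\ell(X)$, for every prime $\ell\ne\mathrm{char}(F)$.

(i) Here $Z=\EE=\Q$. So $\End_\Pi(V)=\EE\otimes\Q_2=\Q_2$. The group $\Pi$ acts on $D$ through a finite quotient, and the kernel consists of symplectic scalars. Thus $\Pi$ is finite and $V$ is absolutely irreducible. Moreover, $\Pi$ has a normal $2$-subgroup $P$ of index $7$, which an element $\sigma$ of order $7$ does not centralize.

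Let $A$ be an abelian normal subgroup of $\Pi$. By Clifford's theorem $\Pi$ permutes transitively the isotypic components of $A$ in $V\otimes\bar\Q_2$, and their number divides $8$. If there are eight, the symplectic form groups them into four pairs. A group generated by elements of order $7$ cannot act transitively on two or four objects. So there is one component, and $A\subset\{\pm1\}$.

By a theorem of P. Hall \cite[Ch. 5, Th. 4.9]{Gorenstein}, a $2$-group whose characteristic abelian subgroups are cyclic is a central product of an extraspecial (or trivial) group with a group that is either cyclic, or dihedral, semidihedral or quaternion of order at least $16$. In our case neither the center nor the Frattini subgroup of $P$ can be cyclic of order at least $4$. So $P$ is extraspecial, of order $2^{1+2m}$, and $m\le3$ since $\dim V=8$.

The element $\sigma$ acts nontrivially on the quadratic space $P/\{\pm1\}$. Among the groups $\mathrm O^\pm_{2m}(2)$ with $m\le3$, only $\mathrm O_6^+(2)$ has order divisible by $7$. Hence $P=2^{1+6}_+$ and $V$ is its faithful irreducible representation. That representation is orthogonal, while $V$ is symplectic, a contradiction.

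(ii) After an extension of degree at most $2$, which does not change $G$, we may assume that $\Gal(F)$ fixes $Z$. Each $s\in\Gal(F)$ then acts on $D$ as conjugation by some $u_s\in D^*$. It acts on $V_\ell(X)$ as $u_s$ times an element of $Z\otimes\Q_\ell$. So a commutator $[s,s']$ acts on every $V_\ell(X)$ as the same element $[u_s,u_{s'}]$ of $D^*$. This element preserves all Tate modules and their Weil pairings. Hence it is an automorphism of the principally polarized variety $X$.

Since $G$ is perfect, the finite group of such automorphisms has order divisible by $7$. By Torelli's theorem the curve has an automorphism of order $7$. If this has $r$ fixed points and the quotient has genus $h$, then $6=14(h-1)+6r$, so $h=r=1$. But a cyclic cover cannot have exactly one branch point.
\end{proof}

\section{Jacobians}
\label{jacob}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) follow from (2) and Theorem \ref{mainAV}.

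In (iii), the group of $\bar K$-homomorphisms $J(C_B)\to J(C_{B'})$ is infinite cyclic by (i), so $\Gal(K)$ acts on it by signs. The rational $2$-adic Tate modules therefore differ by a quadratic twist. By the Brauer--Nesbitt theorem, $\F_2^B$ and $\F_2^{B'}$ have the same composition factors. The heart of $\F_2^B$ is simple \cite{Mortimer}, so the two hearts are isomorphic. Hearts are faithful, so the actions of $\Gal(K)$ on $B$ and $B'$ have the same kernel. The resulting isomorphism $G_B\to G_{B'}$ comes from a bijection $B\to B'$, because every automorphism of $\A_8$ or $\ST_8$ is conjugation by a permutation.
\end{proof}

\begin{rem}
Let $S$ be any Del Pezzo surface of degree $1$ over $K$ whose Galois image in $W(E_8)$ contains a conjugate of $\AGL_1(8)\subset\ST_8$. By (1), Theorem \ref{mainAV} applies over a finite extension of $K$. So the jacobian of the branch curve has endomorphism ring $\Z$. This contains both Theorem 4.3 and Theorem 4.4 of \cite{Z}.
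\end{rem}

\begin{prop}
\label{position}
If $f\in K[t]$ is irreducible of degree $8$ with doubly transitive Galois group then $B(f)$ is in general position.
\end{prop}

\begin{proof}
Let $\alpha_1,\dots,\alpha_8$ be the roots and $a\in K$ their sum. If $\Phi$ is a form of degree $m$ not divisible by $xz^2-y^3$, then $\Phi(t^3,t,1)$ is nonzero, has degree at most $3m$ and has no term $t^{3m-1}$. So if it has $3m$ roots, their sum is zero.

A cubic through $B(f)$ that is singular at one of these points gives $\alpha_i=-a$, which is absurd. A conic through six points gives $\alpha_i+\alpha_j=a$ for one pair and hence for all pairs, which is also absurd. A line through three points gives a triple of roots with sum zero. Then every pair lies in exactly one such triple, and the triples containing $\alpha_1$ divide the other seven roots into pairs, a contradiction.
\end{proof}

\section{Degenerations of branch curves}
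\label{degen}

\begin{sect}
\label{torelli}
Let $(\Lambda,\psi)$ be a unimodular symplectic lattice of rank $8$, with a fixed isometry $\Lambda/2\Lambda=\F_2^8$. From now on $V=\Lambda\otimes\Q$ and $\hat\Lambda=\Lambda\otimes\Z_2$. Let $\Gamma\subset\Sp(\Lambda)$ be the stabilizer of $q$. Let $\HH$ be the Siegel space of complex structures on $V_\R$ polarized by $\psi$. If $T$ is the complex vector space given by a point of $\HH$, then the tangent space at that point is $\mathrm{Sym}^2T$. Cotangent vectors are quadratic forms on $T$.

Stable genus $4$ curves $C$ of compact type with a symplectic marking $\Lambda\cong H_1(C,\Z)$ form a $9$-dimensional complex manifold, in which the singular curves form a divisor with normal crossings \cite{Hain}. Remove the fixed points of $-1$, divide by $\pm1$, and call the result $\mathcal M$. The smooth curves in $\mathcal M$ are the non-hyperelliptic ones.

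Let $\phi:\mathcal M\to\HH$ be the period map and $\theta$ the pull-back of the theta constant with characteristic $q$. Let $\N^0\subset\mathcal M$ be the set of smooth curves with $\theta=0$. These are curves as in \ref{inverse}. Let $\N$ be the smooth locus of the closure of $\N^0$. It is an $8$-dimensional manifold on which $\Gamma$ acts.

We have
$$d\theta=0\quad\text{at every point of }\N^0. \eqno(3)$$
Indeed, by the heat equation the differential of the theta constant on $\HH$ is the quadric tangent cone of the theta divisor. This quadric contains the canonical curve \cite[Ch. VI]{ACGH}, so the codifferential of $\phi$ kills it.
\end{sect}

\begin{sect}
An {\sl odd plane} in $\Lambda$ or $\hat\Lambda$ is a unimodular sublattice $U$ of rank $2$ such that $q=1$ on the three nonzero vectors of $U/2U$. Then $q$ has Arf invariant $1$ on both $U$ and $U^\perp$.

For an odd plane $U\subset\Lambda$, let $X_U\cong\HH_1\times\HH_3$ be the set of complex structures that preserve $U_\R$. A general point of $X_U$ is a product $E\times J(C')$, where $E$ is an elliptic curve and $C'$ a smooth plane quartic. The form $q$ selects an odd theta characteristic $\eta$ of $C'$, that is, a bitangent. Let $X_U^\circ$ be the set of such products for which the two points of contact are distinct. Its complement in $X_U$ is a proper closed analytic subset. If $C'$ is a smooth quartic and the two points coincide, we speak of a {\sl hyperflex point} of $X_U$. Put
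$$D_U=\N\cap\phi^{-1}(X_U),\qquad D_U^\circ=\N\cap\phi^{-1}(X_U^\circ).$$
\end{sect}

\begin{lem}
\label{cover}
The map $D_U^\circ\to X_U^\circ$ is an unramified double cover. Near a hyperflex point it is given by $w^2=\Delta$, where $\Delta$ is a holomorphic function that vanishes at this point and has nonzero differential.
\end{lem}

\begin{proof}
The fiber of $\mathcal M$ over $E\times J(C')\in X_U^\circ$ consists of the curves obtained by attaching $E$ to $C'$ at a point $P\in C'$. Let $\eps$ be the plumbing parameter of the node. By the formula of Fay and Yamada \cite[Ch. III]{Fay}, \cite{Yamada}, at $\eps=0$ we have
$$\partial\phi/\partial\eps=e\cdot p\in\mathrm{Sym}^2T, \eqno(4)$$
where $e$ spans the Lie algebra of $E$ and $p$ spans the tangent line at $P$ to the Abel--Jacobi image of $C'$.

On $X_U$ the theta function is a product of two odd theta functions. Let $\vartheta$ be the one of genus $3$. By (4) and the heat equation,
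$$\theta=\eps\,\bigl(u\,\omega(P)+O(\eps)\bigr),\qquad
\omega=\sum_{i=1}^3\frac{\partial\vartheta}{\partial z_i}(0)\,\omega_i, \eqno(5)$$
where $u$ is a unit and the $\omega_i$ are the normalized differentials of $C'$. On every smooth curve of genus $3$ the differential $\omega$ is nonzero, and its divisor is twice the effective divisor in the class $\eta$.

So the closure of $\N^0$ can meet our fiber only at the two points of contact. At each of them $\theta/\eps$ has a double zero as a function of $P$. By the Weierstrass preparation theorem it is a unit times $(P-a)^2-b$, where $a,b$ are functions of the other eight coordinates. By (3), $b=0$. Thus the closure of $\N^0$ is locally the smooth graph $P=a$. This proves the first assertion.

For $\Delta$ we take the discriminant of the divisor of contact. By the local Torelli theorem it is a holomorphic function on $X_U$ near the hyperflex point. Quartics with bitangent $z=0$ can be written as $g_2(x,y)^2+zg_3(x,y,z)=0$. On the space of coefficients, $\Delta$ becomes a unit times the discriminant of the binary quadratic form $g_2\neq0$. Hence $d\Delta\ne0$.
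\end{proof}

\begin{lem}
\label{corner}
Let $U,U'\subset\Lambda$ be orthogonal odd planes. There is a point $x\in D_U\cap D_{U'}$, with arbitrarily prescribed polarized complex structure on $U_\R$, that has the following properties.
\begin{itemize}
\item[(i)] Near $x$, the set $D_U$ is a smooth divisor in $\N$, and $D_U\setminus D_U^\circ$ is a proper analytic subset of it.
\item[(ii)] There are linear coordinates $x_1,\dots,x_4$ on the space $T$ at $\phi(x)$, with $U_\R=\{x_2=x_3=x_4=0\}$ and $U_\R^\perp=\{x_1=0\}$, such that every quadratic form annihilating the image of $d(\phi|D_U)$ at $x$ is a combination of $x_1x_2$, $x_1x_3$, $x_1x_4$, $x_2x_4$.
\item[(iii)] The analogues of (i) and (ii) hold for $U'$.
\end{itemize}
\end{lem}

\begin{proof}
Take a smooth curve $Y$ of genus $2$ and attach elliptic curves $E,E'$ at distinct points $P,P'$, where $P'$ is not a Weierstrass point. Mark this curve so that $H_1(E)=U$ and $H_1(E')=U'$. The period of $E$ is arbitrary. Local coordinates on $\mathcal M$ are the periods of $E,E',Y$, the points $P,P'$ and the plumbing parameters $\eps,\eps'$. The function $\theta$ is divisible by $\eps\eps'$.

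Consider the differential $\omega$ of (5) on the genus $3$ curve obtained by plumbing $Y$ and $E'$. At $\eps'=0$, the function $\vartheta$ is the product of the odd theta function of $E'$ and an even theta function of $Y$. The latter does not vanish at the origin. So $\omega$ vanishes on $Y$ and is a nonzero holomorphic differential on $E'$. Write the plumbing as $zz'=\eps'$, with $z$ a coordinate on $Y$. Near the node we then have
$$\omega=g(z,z')\,dz'=-\eps'g(z,z')\,dz/z^2,\qquad g(0,0)\ne0 .$$
Hence $\omega/\eps'$ tends to a differential $\beta$ on $Y$ whose only pole is a double pole at $P'$. The zeros of $\omega$ have even order, and so do those of $\beta$. Thus $\mathrm{div}(\beta)=2(P_1+P_2-P')$ with $P_1,P_2\ne P'$, and $P_1+P_2-P'$ is a theta characteristic.

Suppose that $P_1=P_2$ for infinitely many $P'$. Then for some theta characteristic $\kappa$ the curves $\{2Q\mid Q\in Y\}$ and $\kappa+Y$ coincide in $\Pic^2(Y)$. So $Q\mapsto 2Q$ is a nonconstant map between smooth curves of genus $2$, and hence an isomorphism. But it identifies the Weierstrass points. We can therefore choose $P'$ with $P_1\ne P_2$. Put $P=P_1$ and let $x$ be the resulting point.

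By (5), the restriction of $\theta/(\eps\eps')$ to $\eps=\eps'=0$ is a unit times $\beta(P)$. It has a double zero in $P$ at $x$. As in Lemma \ref{cover}, the closure of $\N^0$ is locally a graph over the coordinates other than $P$. So $x\in\N$, and $D_U,D_{U'}$ are locally the smooth divisors $\eps=0$ and $\eps'=0$. By (5), $\phi$ has finite fibers on each of these divisors away from the other. Both have dimension $7=\dim X_U=\dim X_{U'}$. This gives (i) for both planes.

Let $e,e'$ span the Lie algebras of $E,E'$, and let $T_Y$ be that of $J(Y)$. By (4), applied to the second node, the image of $d(\phi|D_U)$ contains $e^2$, $e'^2$, $\mathrm{Sym}^2T_Y$ and $e'p'$ for some nonzero $p'\in T_Y$. Complete $p'$ to a basis $p'',p'$ of $T_Y$. The coordinates dual to $e,p'',p',e'$ satisfy (ii). The same argument applies to $U'$.
\end{proof}

\section{Monodromy}
\label{monod}

\begin{sect}
\label{types}
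Fix a positive integer $d$. Let $t$ be a linear operator on $V\otimes F$, where $F$ is $\Q$, $\R$ or $\Q_2$. We say that $t$ has
\begin{itemize}
\item {\sl type I} (resp. {\sl type II}) if it is a symplectic involution whose $(-1)$-eigenspace has dimension $2$ (resp. $4$);
\item {\sl type III} if $t^2=-d$ and the form $b_t(x,y)=\psi(tx,y)$ is symmetric.
\end{itemize}
We fix one of the three types throughout this section and write $g\cdot t=gtg^{-1}$.

A nondegenerate plane $U\subset V\otimes F$ is {\sl admissible} for $t$ if $U+tU$ is nondegenerate of dimension $4$. We use the same word for a lattice that spans such a plane. Put $R=(U+tU)^\perp$. Let $H^0(t,U)$ be the derived algebraic group of the centralizer of $t$ in $\Sp(R)$, acting trivially on $U+tU$. According to the type, it is $\Sp_4$, $\SL_2\times\SL_2$ or the special unitary group of $R$ over $F[t]$.

For type III put $H(t,U)=H^0(t,U)$. For types I and II let $H(t,U)$ be the group of symplectic maps that commute with $t$ and preserve $U$. In these types $\psi(tx,y)$ is alternating, so $H(t,U)=\SL(U)\times H^0(t,U)$.

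In all cases $H(t,U)$ is semisimple and simply connected. These groups form a smooth group scheme over the variety of admissible pairs. So over $\Q_2$, every element of $H(t,U)$ is approximated by elements of $H(t',U')$ as $(t',U')$ tends to $(t,U)$.
\end{sect}

\begin{sect}
\label{loci}
Let $\Oc$ be the manifold of real operators of the given type. For type III we require that $b_t$ have signature $(4,4)$. Then $\Oc$ is one conjugacy class under $\Sp(V_\R)$. For $t\in\Oc$ let $X_t\subset\HH$ be the set of complex structures that commute with $t$.

The operators $t$ for which $X_t$ passes through a given point correspond, by taking eigenspaces, to the orthogonal decompositions $T=T_1\oplus T_2$ of the hermitian space $T$ with $\dim T_1=1$ (type I) or $\dim T_1=2$ (types II, III). The tangent space of $X_t$ is $\mathrm{Sym}^2T_1\oplus\mathrm{Sym}^2T_2$ for types I and II, and $T_1\cdot T_2$ for type III.

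Let $W_t$ be the set of points of $\N\cap\phi^{-1}(X_t)$ at which $\phi|\N$ is transversal to $X_t$. It is a complex manifold. For an odd plane $U\subset\Lambda$ put
$$D_{t,U}=D_U^\circ\cap\phi^{-1}(X_t),\qquad L_U=\Sp(U^\perp_\R),\qquad \Gamma_U=\Gamma\cap L_U .$$
The set $X_t\cap X_U$ is the fixed locus of a group of isometries of $\HH$. If nonempty, it is therefore a connected submanifold, and its tangent spaces are the intersections of those of $X_t$ and $X_U$. In particular, if the intersection is transversal at one point, it is transversal everywhere.
\end{sect}

\begin{defn}
The pair $(t,U)$ is {\sl regular} if $U$ is admissible for $t$ and $X_t\cap X_U$ is nonempty and transversal. A regular pair is {\sl branched} if $X_t\cap X_U$ contains a hyperflex point at which the restriction of $d\Delta$ to $X_t\cap X_U$ is nonzero. A regular pair is {\sl generic} if $H^0(t,U)$ lies in no proper algebraic $\Q$-subgroup of $L_U$.
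\end{defn}

\begin{rem}
\label{regular}
Being regular and being branched are open conditions on $t$. Regularity is preserved by $L_U$. Let $(t,U)$ be regular. At a point of $X_t\cap X_U$, the space $R$ meets each $T_i$ in a hyperplane. So $H^0(t,U)$ is $\Sp_4(\R)$, $\SL_2(\R)^2$ or $\mathrm{SU}(1,1)$.

By Lemma \ref{cover}, $D_{t,U}$ is an unramified double cover of $X_t\cap X_U^\circ$, which is connected or empty. So $D_{t,U}$ has at most two components. It lies in $W_t$ with codimension $1$. If the pair is branched then $D_{t,U}$ is nonempty and connected.
\end{rem}

A {\sl real structure} is an involution $c$ of $\Lambda$ that preserves $q$ and satisfies $\psi(cx,cy)=-\psi(x,y)$. It acts antiholomorphically on $\HH$ by $J\mapsto-cJc$. It acts compatibly on $\N$, by conjugating the curve and composing the marking with $c$. If $ct=-tc$ then $c$ preserves $X_t$.

We use the following case of Ratner's orbit closure theorem \cite{Ratner}, in the form given by \cite[Prop. 3.2]{Shah}. {\sl Let $H\subset\Sp_6(\R)$ be generated by unipotent one-parameter subgroups and lie in no proper algebraic $\Q$-subgroup. Then $\Gamma'H$ is dense in $\Sp_6(\R)$ for every subgroup $\Gamma'$ of finite index in $\Sp_6(\Z)$.}

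\begin{lem}
\label{dense}
Let $(t,U)$ be regular.
\begin{itemize}
\item[(i)] If $(t,U)$ is generic then it is branched, and $\gamma\Gamma'\cdot t$ is dense in $L_U\cdot t$ for every $\gamma\in\Gamma_U$ and every subgroup $\Gamma'$ of finite index in $\Gamma_U$.
\item[(ii)] The pair $(g\cdot t,U)$ is generic for a dense set of $g\in L_U$.
\item[(iii)] Let $t$ have type III, and let $c$ be a real structure with $cU=U$ and $ct=-tc$. Then $(g\cdot t,U)$ is generic for some $g\in L_U$ that commutes with $c$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Density follows from Ratner's theorem, since $H^0(t,U)$ fixes $t$. This group is not compact, so $X_t\cap X_U$ has a nonzero tangent vector in the direction of $\HH_3$. The group $L_U$ is transitive on $\HH_3$, with irreducible isotropy representation. So it can move this vector to a hyperflex point and out of the kernel of $d\Delta$. Thus the branched pairs form a nonempty, open, $\Gamma_U$-stable subset of $L_U\cdot t$. By density this subset contains $t$.

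(ii), (iii) Let $A$ be $L_U$ in case (ii). In case (iii) let $A\cong\GL_3^+(\R)$ be the identity component of the centralizer of $c$ in $L_U$. There are countably many proper $\Q$-subgroups. For each of them, the $g\in A$ that conjugate $H^0(t,U)$ into it form a closed real analytic subset of $A$. By Baire's theorem it suffices to show that the $A$-conjugates of the Lie algebra $\mathfrak h$ of $H^0(t,U)$ generate $\mathfrak{sp}_6$. In case (ii) this holds because $\mathfrak{sp}_6$ is simple.

In case (iii) the eigenspaces of $c$ in $U_\R^\perp$ are Lagrangian. The center of $A$ gives a grading $\mathfrak{sp}_6=\mathfrak n_-\oplus\mathfrak{gl}_3\oplus\mathfrak n_+$. The $A$-modules $\mathfrak n_\pm$ are simple, and together they generate $\mathfrak{sp}_6$. So if our claim fails, $\mathfrak h$ lies in one of the algebras $\mathfrak{gl}_3\oplus\mathfrak n_\pm$. It then preserves an eigenspace $R'$ of $c$ in $R$. We have $R=R'\oplus tR'$, and this sum is orthogonal for the $c$-invariant form $b_t$. So $\mathfrak h$ acts faithfully on the plane $R'$ and preserves a nondegenerate quadratic form there. This is impossible, since $\dim\mathfrak h=3$.
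\end{proof}

\begin{lem}
\label{link}
Let $U,U'\subset\Lambda$ be orthogonal odd planes. Let $\Omega$ be the set of $t\in\Oc$ such that $(t,U)$ and $(t,U')$ are regular and some connected component of $W_t$ meets both $D_{t,U}$ and $D_{t,U'}$. Then $\Omega$ is open and nonempty. For type III, if $c$ is a real structure with $cU=U$, then $\Omega$ contains an operator $t$ such that $b_t|U_\R$ is $c$-invariant.
\end{lem}

\begin{proof}
By transversality, a path in $W_t$ from $D_{t,U}$ to $D_{t,U'}$ persists under small changes of $t$. So $\Omega$ is open.

Step 1. Take $x$ as in Lemma \ref{corner}. We find $t_0\in\Oc$ with $\phi(x)\in X_{t_0}$ such that $U,U'$ are admissible and both $\phi|D_U$ and $\phi|D_{U'}$ are transversal to $X_{t_0}$ at $x$.

Consider all decompositions $T=T_1\oplus T_2$ of the required dimensions, orthogonal or not. Let $\iota$ be the involution with eigenspaces $T_1,T_2$. Let $e$ span the complex line $U_\R$, and put $T_i'=T_i\cap\ker x_1$. We impose two conditions.
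\begin{itemize}
\item[(a)] Neither $e$ nor $x_1$ is an eigenvector of $\iota$, and $x_1(\iota e)\ne0$.
\item[(b)] The form $x_2x_4$ is nonzero on $\mathrm{Sym}^2T_2'$ (types I, II), or on $T_1'\cdot T_2'$ (type III).
\end{itemize}
They define a Zariski open set. It is nonempty, because $T_1',T_2'$ may be any independent subspaces of $\ker x_1$ of the right dimensions. The decompositions form one orbit of $\GL_4(\C)$, in which $\mathrm U(4)$ is Zariski dense. So some orthogonal decomposition satisfies (a), (b) and their analogues for $U'$. Let $t_0$ be the corresponding operator. By (a), $U$ is admissible.

Let $x_1\ell+a\,x_2x_4$ be conormal to $X_{t_0}$, where $\ell$ is a linear form with $\ell(e)=0$. By (b), $a=0$. By \ref{loci}, $\iota^*(x_1\ell)=\pm x_1\ell$. If $\ell\ne0$ then $\iota^*x_1$ is proportional to $x_1$ or to $\ell$, contrary to (a). By Lemma \ref{corner}(ii), $\phi|D_U$ is transversal to $X_{t_0}$. In particular $(t_0,U)$ is regular. The same holds for $U'$.

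Step 2. Let $\mathcal F$ be the manifold of pairs $(y,t)\in\N\times\Oc$ with $\phi(y)\in X_t$. It is a fiber bundle over $\N$. Let $\mathcal F_U$ and $\mathcal F_{U'}$ be the parts lying over $D_U$ and $D_{U'}$. By Step 1, all three map submersively to $\Oc$ near $(x,t_0)$. Restrict them to a small neighborhood of $(x,t_0)$ in which the fibers of $\mathcal F\to\Oc$ are connected.

By Lemma \ref{corner}(i), the pairs with $y\notin D_U^\circ$ form a closed analytic subset of $\mathcal F_U$ of real codimension at least $2$. Let $\mathcal Y\subset\Oc$ be a submanifold through $t_0$ of real codimension at most $1$. This subset cannot contain the preimage of a nonempty open subset of $\mathcal Y$ near $t_0$. So for $t$ in a dense open subset of $\mathcal Y$ near $t_0$, the fiber of $\mathcal F$ meets $D_U^\circ$. The same is true for $U'$. Hence $\mathcal Y$ meets $\Omega$.

Step 3. For the last assertion, let $u_+,u_-$ be a basis of $U_\R$ with $cu_\pm=\pm u_\pm$. Choose $x$ so that its complex structure exchanges the lines $\R u_+$ and $\R u_-$. The form $b_{t_0}|U_\R$ is invariant under this complex structure. It is nonzero, since $x_1(\iota e)\ne0$. So it is definite and $b_{t_0}(u_+,u_-)=0$. Conjugation by $\SL(U_\R)$ shows that the function $b_t(u_+,u_-)$ has nonzero differential at $t_0$. Its zero set is the set of $t$ for which $b_t|U_\R$ is $c$-invariant. We apply Step 2 to this hypersurface.
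\end{proof}

\begin{prop}
\label{realize}
Let $U\subset\Lambda$ be an odd plane and $\hat t$ an operator of type I, II or III over $\Q_2$. Let $U_1,\dots,U_m\subset\hat\Lambda$ be odd planes that are admissible for $\hat t$, each of them either equal to $U\otimes\Z_2$ or orthogonal to $U$. For each $i$ let $g_i\in H(\hat t,U_i)(\Q_2)$ preserve $\hat\Lambda$ and reduce modulo $2$ to a permutation $s_i\in\ST_8$.

For type III assume also that every $s_i$ has odd order, and that we are given a real structure $c$ with $cU=U$ and $c\hat t=-\hat tc$ that reduces to a permutation $s_0$.

Let $G$ be the group generated by all the $s_i$. Then there is an octet $B$ over a number field such that $G_B=G$ and $\End^0(J(C_B))$ has a subalgebra $\Q\times\Q$ (types I, II) or $\Q(\sqrt{-d})$ (type III).
\end{prop}

\begin{proof}
Step 1. {\sl A real operator.} Fix an odd plane $U'\subset\Lambda$ orthogonal to $U$, and let $\Omega$ be as in Lemma \ref{link}. For types I and II, use Lemma \ref{dense}(i),(ii) to replace $\Omega$ by a nonempty open subset on which $(t,U')$ is branched. Then choose $t_\infty\in\Omega$ with $(t_\infty,U)$ generic.

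For type III take $t\in\Omega$ with $b_t|U_\R$ invariant under $c$. Define an involution $c'$ of $V_\R$ as follows. For $x,y\in U_\R$ put $c'(x+ty)=cx-tcy$. On the hermitian space $R$ over $\R[t]$, let $c'$ be complex conjugation with respect to an orthogonal basis. Then $c't=-tc'$. The identity
$$\psi(x+ty,x'+ty')=\psi(x,x')+d\,\psi(y,y')+b_t(y,x')-b_t(y',x)$$
shows that $c'$ changes the sign of $\psi$. Both $c$ and $c'$ split $U_\R^\perp$ into two Lagrangian subspaces, and they agree on $U_\R$. So $gc'g^{-1}=c$ for some $g\in L_U$, and $g\cdot t$ anticommutes with $c$. Now apply Lemma \ref{dense}(iii).

In every type we have found $t_\infty\in L_U\cdot\Omega$ with $(t_\infty,U)$ generic, and hence branched. For type III it anticommutes with $c$.

Step 2. {\sl A rational operator.} Suppose that $U_i\perp U$. By Witt's theorem some isometry of $(U^\perp/2U^\perp,q)$ carries the reduction of $U'$ to that of $U_i$. Lifting it separately on $U'$ and on the complement of $U'$, we get an element of $\Sp(U^\perp\otimes\Z_2)$ that preserves $q$ and carries $U'\otimes\Z_2$ to $U_i$. Recall that $\Sp_6(\Z)$ is dense in $\Sp_6(\Z_2)$. By Lemma \ref{dense}(i) there is $\gamma_i\in\Gamma_U$, as close to this element as we wish, such that $\gamma_i^{-1}\cdot t_\infty\in\Omega$. Put $U_i'=\gamma_iU'$. If instead $U_i=U\otimes\Z_2$, put $U_i'=U$.

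Operators of type I or II are parametrized by an open subset of a Grassmannian. An operator of type III that anticommutes with $c$ is determined by the restriction of $b_t$ to the $(+1)$-eigenspace of $c$, and this can be any nondegenerate symmetric form. So weak approximation holds in each case. We choose a rational operator $t$, anticommuting with $c$ for type III, that is close to $t_\infty$ over $\R$ and to $\hat t$ over $\Q_2$.

If all approximations are good enough then:
\begin{itemize}
\item $(t,U)$ is branched;
\item $\gamma_i^{-1}\cdot t\in\Omega$ whenever $U_i\perp U$;
\item $H(t,U_i')(\Q_2)$ has an element that preserves $\hat\Lambda$ and reduces to $s_i$ (see \ref{types}).
\end{itemize}
The $\Q$-group $H(t,U_i')$ is simply connected, and by Remark \ref{regular} it has no compact factor over $\R$. By strong approximation \cite[Th. 7.12]{PR} its rational points are dense in its finite adelic points. So there is $h_i\in\Gamma\cap H(t,U_i')$ that reduces to $s_i$.

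Step 3. {\sl A stable component.} The set $D_{t,U}$ is nonempty and connected. Let $W$ be the component of $W_t$ that contains it. Since $\gamma_iU=U$ and $\gamma_i^{-1}\cdot t\in\Omega$, the component $W$ meets every $D_{t,U_i'}$.

The element $h_i$ preserves $W_t$ and $D_{t,U_i'}$. For types I and II the set $D_{t,U_i'}$ is connected, so $h_iW=W$. For type III it has at most two components, so $h_i^2W=W$; here $s_i^2$ generates the same group as $s_i$. For type III we also have $cW=W$, because $c$ preserves $W_t$ and $D_{t,U}$.

By Remark \ref{regular}, the singular curves form a proper analytic subset of $W$. So $W^0=W\cap\N^0$ is a nonempty connected complex manifold with the same symmetries. The jacobian of every curve in $W^0$ has $\Q[t]$ in its endomorphism algebra.

Step 4. {\sl Descent.} Let $\mathcal P\subset(\P^2)^8$ be the $\Q$-scheme of ordered $8$-tuples in general position. By \ref{inverse} each point of $W^0$ gives a tuple, which we normalize by fixing its first four points. We obtain a holomorphic map $W^0\times\PGL_3(\C)\to\mathcal P(\C)$. Let $Y$ be the smallest closed $\Q$-subscheme that contains its image. It is integral, because the source is a connected manifold. Complex conjugation preserves $Y(\C)$, so Step 3 shows that $Y$ is stable under $G$.

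By Baire's theorem some point of the image lies in no proper closed $\Q$-subscheme of $Y$. Hence $\Q[t]$ embeds in the endomorphism algebra of the jacobian at the geometric generic point of $Y$. By specialization it does so at every geometric point.

The group $G$ acts freely on $Y$. By Hilbert's irreducibility theorem, the Galois cover $Y\to Y/G$ has a connected fiber over some closed point. The residue field of that point is a number field, and the fiber defines an octet $B$ over it with $G_B=G$.
\end{proof}

\section{Explicit lattices}
\label{explicit}

It remains to supply the $2$-adic data for Proposition \ref{realize}. For $v\in\hat\Lambda$ let $r_v$ be the transvection $x\mapsto x+\psi(x,v)v$.

Let $\hat t$ have type I or II. Call $g\in\Sp(\hat\Lambda)$ {\sl small} if it commutes with $\hat t$, its fixed space $F_g\subset V\otimes\Q_2$ has dimension at least $6$, and $\psi$ is nonzero on the intersection of $F_g$ with each eigenspace of $\hat t$. For example, $r_v$ is small if $\hat tv=v$.

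\begin{lem}
\label{small}
Let $g$ be small. There is a dense Zariski open set of planes in $V\otimes\Q_2$ with the following property. If an odd plane $U\subset\hat\Lambda$ spans a member of this set, then $g\in H(\hat t,U_1)$ for some admissible odd plane $U_1\perp U$.
\end{lem}

\begin{proof}
Choose $a_\pm,b_\pm\in F_g$ in the $(\pm1)$-eigenspaces of $\hat t$ with $\psi(a_\pm,b_\pm)=1$. Then $a_++a_-$ and $b_++b_-$ span an admissible plane $A\subset F_g$. Consider the planes $U$ such that $U^\perp$ is transversal to $F_g$ and $U^\perp\cap F_g$ contains an admissible plane. This is a Zariski open condition. It holds for any plane in $A^\perp$ that meets $F_g^\perp$ trivially.

Let $U$ be an odd plane that satisfies it. The reduction of $\hat\Lambda\cap U^\perp\cap F_g$ has dimension at least $4$. It lies in a nondegenerate $6$-dimensional quadratic space of Arf invariant $1$, so $q$ vanishes on none of its $3$-dimensional subspaces. On the other hand, a quadratic form over $\F_2$ with no anisotropic plane is equivalent to $0$, $x^2$ or $xy$, and so vanishes on a hyperplane. Hence $\hat\Lambda\cap U^\perp\cap F_g$ contains an odd plane $U_1$.

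Being odd is a $2$-adically open condition, and admissible planes are dense among the planes in $U^\perp\cap F_g$. So we may take $U_1$ admissible. Since $g$ fixes $U_1$, it lies in $H(\hat t,U_1)$.
\end{proof}

Given finitely many small elements, we can choose one $U$ that works for all of them, arbitrarily close to any given odd plane. We then replace $\Lambda$ by the $\Z$-span of a symplectic basis of $\hat\Lambda$ adapted to $U\oplus U^\perp$, so that $U$ comes from $\Lambda$. Thus Proposition \ref{realize} applies to any finite set of small elements that reduce to permutations.

\begin{proof}[Proof of Theorem \ref{sharp}]
A finite extension of the ground field replaces $G_B$ by any prescribed subgroup. So it suffices to treat the groups $\ST_j\times\ST_{8-j}$ with $1\le j\le 3$, $\ST_4\wr\ST_2$, $\ST_2\wr\ST_4$ and $\PGL_2(7)$.

\smallskip
Case 1: $G=\ST_j\times\ST_{8-j}$. The vectors $\delta_a+\delta_b$ with $a,b$ in the same orbit span a $6$-dimensional space. Lift it to a saturated sublattice $M\subset\hat\Lambda$ that is nondegenerate over $\Q_2$; a general lift will do. Let $\hat t$ be $1$ on $M$ and $-1$ on $M^\perp$. It has type I. Every transposition in $G$ is the reduction of a small element $r_v$ with $v\in M$.

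\smallskip
Case 2: $G=\ST_4\wr\ST_2$, with blocks $\{1,2,3,4\}$ and $\{5,6,7,8\}$. Put $\beta_1=\delta_1+\dots+\delta_4$ and $\beta_2=\delta_5+\dots+\delta_8$. The pairs $\delta_1,\delta_5$ and $\delta_1+\beta_2,\ \delta_5+\beta_1$ span orthogonal nondegenerate planes. Lift them to get an orthogonal decomposition $\hat\Lambda=U_0\oplus U_0'\oplus R$. Let $\hat t$ be a symplectic involution that is trivial on $R$ and exchanges $U_0$ and $U_0'$, with reduction
$$\delta_1\mapsto\delta_1+\beta_2,\qquad\delta_5\mapsto\delta_5+\beta_1 .$$
It has type I. Its $(-1)$-eigenlattice reduces to the span of $\beta_1,\beta_2$. So its $(+1)$-eigenlattice reduces to the space of vectors of even weight on each block. As in Case 1, the transpositions in $\ST_4\times\ST_4$ lift to small elements.

The permutation $s=(15)(26)(37)(48)$ preserves the three summands modulo $2$ and commutes with the reduction of $\hat t$. Lift its restrictions to $h\in\Sp(U_0)$ and $h'\in\Sp(R)$. The plane $U_0$ is odd and admissible, and $h\oplus\hat th\hat t\oplus h'$ is a lift of $s$ to $H(\hat t,U_0)$. We choose $U$ close to $U_0$. By \ref{types}, $s$ then lifts to $H(\hat t,U)$ as well. We add this lift, with the plane $U$ itself, to our data.

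\smallskip
Case 3: $G=\ST_2\wr\ST_4$, with blocks $\{i,i+4\}$. Put $\beta=\delta_1+\dots+\delta_8$. Let $M\subset\hat\Lambda$ lift the nondegenerate span of $\delta_1,\dots,\delta_4$. Then $M^\perp$ reduces to the span of the vectors $\delta_{i+4}+\beta$, and $\delta_i\mapsto\delta_{i+4}+\beta$ preserves the alternating form. Lift this map to a symplectic involution $\hat t$ that exchanges $M$ and $M^\perp$. It has type II.

Its $(+1)$-eigenlattice reduces to the span of the four vectors $\delta_i+\delta_{i+4}+\beta$. Their sum is $\beta$, so this span contains $\delta_i+\delta_{i+4}$. Hence each transposition $(i,i+4)$ lifts to a small element.

Let $z\in M$ lift $\delta_i+\delta_j$, where $1\le i<j\le4$. Since $\psi(z,\hat tz)=0$, the element $r_zr_{\hat tz}$ commutes with $\hat t$. It fixes a hyperplane in each eigenspace, so it is small. It reduces to $(i,j)(i+4,j+4)$. Together with the transpositions, these permutations generate $G$.

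In Cases 1--3, Proposition \ref{realize} gives an octet with group $G$ whose jacobian has a nontrivial idempotent in its endomorphism algebra. This proves (i).

\smallskip
Case 4: $G=\PGL_2(7)$. Let $\chi$ be the quadratic character of $\F_7$. Let $M$ be the abelian group with generators $[x]$, for $x\in\F_7^2\setminus\{0\}$, and relations $[\lambda x]=\chi(\lambda)[x]$ for $\lambda\in\F_7^*$. It has a basis $\{m_a\}$ indexed by $a\in\P^1(\F_7)$, defined up to signs. Let $(\,,)$ be the inner product for which this basis is orthonormal. Put
$$\psi([x],[y])=\chi(\det(x,y)),\qquad t_0v=\sum_a\psi(v,m_a)\,m_a .$$
The matrix of $\psi$ is Paley's conference matrix \cite{Paley}. It is skew-symmetric, its off-diagonal entries are $\pm1$, and its rows are orthogonal. Hence $\psi$ reduces modulo $2$ to the form of \ref{form}, and
$$t_0^2=-7,\qquad\psi(t_0v,w)=-7(v,w).$$
Write $k=\Q(\sqrt{-d})$ with $d\equiv7\bmod 8$. Then $d/7$ is a square in $\Q_2$, and $\hat t=\sqrt{d/7}\;t_0$ has type III.

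An element $g\in\GL_2(\F_7)$ acts on $M$ by $[x]\mapsto[gx]$. Modulo $2$ this is its permutation action on $\P^1(\F_7)$. It multiplies $\psi$ by $\chi(\det g)$, and $gt_0g^{-1}=\chi(\det g)t_0$. In particular, $c=\mathrm{diag}(-1,1)$ is an involution that changes the sign of $\psi$ and anticommutes with $\hat t$. It reduces to $a\mapsto-a$, which lies outside $\PSL_2(7)$.

For distinct $a,b\in\P^1(\F_7)$ let $U_{ab}$ be the odd plane spanned by $m_a,m_b$. Modulo $U_{ab}$, the vectors $t_0m_a,t_0m_b$ become nonzero orthogonal vectors in the other six coordinates. So $U_{ab}+t_0U_{ab}$ has rank $4$. It is nondegenerate for $\psi$, because it is $t_0$-stable and $(\,,)$ is positive definite. Thus $U_{ab}$ is admissible.

Let $g_{ab}\in\SL_2(\F_7)$ have eigenvalue $2$ on the line $a$ and eigenvalue $4$ on the line $b$. It has order $3$. Since $2$ and $4$ are squares, it fixes $U_{ab}+t_0U_{ab}$ pointwise. Its determinant over $\Q[t_0]=\Q(\sqrt{-7})$ is a cube root of unity, and so equals $1$. Hence $g_{ab}\in H(\hat t,U_{ab})$.

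We use the $g_{ab}$ with $a,b\in I=\{\pm2,\pm3\}$. Their reductions generate $\PSL_2(7)$. Indeed, for distinct $a,b,b'\in I$, the elements $g_{ab},g_{ab'}$ generate the stabilizer of $a$. This is a maximal subgroup of order $21$, and it does not contain $g_{bb'}$. Together with $c$ we get $\PGL_2(7)$.

Finally we construct $U$ and $\Lambda$. The $m_a$ with $a\in I$ span a $c$-stable unimodular sublattice of $M\otimes\Z_{(2)}$. Its orthogonal complement contains a vector $u\equiv m_0+m_1\bmod2$. The vectors $u,cu$ span a $c$-stable plane $U_\Q\subset M\otimes\Q$. It is orthogonal to the planes $U_{ab}$ with $a,b\in I$, and it meets $M\otimes\Z_2$ in an odd plane.

At $2$ and at almost all odd primes, $M$ is unimodular and splits along $U_\Q\oplus U_\Q^\perp$. At each remaining prime we modify it as follows. In each of the two summands, take a lattice in the $(+1)$-eigenspace of $c$ and add its dual lattice in the $(-1)$-eigenspace. The result is a $c$-stable unimodular lattice $\Lambda$ with $\hat\Lambda=M\otimes\Z_2$, in which $U=\Lambda\cap U_\Q$ is an odd plane.

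Proposition \ref{realize} now gives an octet $B$ over a number field with $G_B=\PGL_2(7)$ and $k\subset\End^0(J(C_B))$. By Theorem \ref{main}(ii), $\End^0(J(C_B))=k$. This proves (ii).
\end{proof}

\end{document}
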